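\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{\boldmath #1}}

\title{Optimal Orthogonal Drawings of Planar 3-Graphs\\ via Small Edge Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{orthogonal drawing} of a planar graph is a crossing-free drawing whose edges are made of horizontal and vertical segments. A \emph{bend} is a point where an edge changes direction. Didimo, Liotta, Ortali, and Patrignani (SODA 2020) proved that every connected planar graph of maximum degree three, except $K_4$, has an orthogonal drawing that minimizes the number of bends over all embeddings and bends no edge twice, and that such a drawing can be found in linear time. We give a short proof of their theorem. We recast bend minimization as a problem about vertex states that splits exactly along every cut of at most three edges. In the pieces that cannot be split further, only ten cycles need to be examined at a time. A single bottom-up pass then chooses the embedding, the external face, and the bends together.
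\end{abstract}

\section{Introduction}\label{se:intro}

Orthogonal drawings are a standard way to lay out diagrams and circuits, and the number of bends is the classical measure of their quality. A \emph{$k$-graph} is a graph of maximum degree at most $k$. For planar 4-graphs, Tamassia~\cite{T87} minimized the number of bends in polynomial time when the embedding is prescribed. In the \emph{variable embedding setting}, where the algorithm also chooses the embedding, the problem is NP-hard, as shown by Garg and Tamassia~\cite{GT01}.

Planar 3-graphs remain tractable in this setting. Di Battista, Liotta, and Vargiu~\cite{DLV98} gave an $O(n^5\log n)$-time algorithm. Chang and Yen~\cite{CY17} improved the bound to $\tilde O(n^{17/7})$, and Didimo, Liotta, and Patrignani~\cite{DLP18} to $O(n^2)$. Separately, Kant~\cite{K96} showed that one bend per edge suffices, except for $K_4$, if the total need not be minimum. Didimo, Liotta, Ortali, and Patrignani achieved both goals at once, in linear time.

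\begin{theorem}[\cite{DLOP20,DLOP25}]\label{th:main}
Given a connected planar 3-graph $G\neq K_4$ with $n$ vertices, one can compute in $O(n)$ time an orthogonal drawing of $G$ that has at most one bend on each edge and has the fewest bends among all orthogonal drawings of $G$, over all embeddings.
\end{theorem}

As in~\cite{DLOP20}, a disconnected graph is handled one component at a time.

This paper gives a simpler proof of Theorem~\ref{th:main}. The only earlier proofs we know are the original one~\cite{DLOP20} and its extended version~\cite{DLOP25}. They restrict the shapes of the components of an SPQR-tree, build a data structure (the \texttt{Bend-Counter}) that reports the cost of every external face of a triconnected cubic graph, and evaluate the decomposition trees from every root. In~\cite{DLOP20} that data structure rests on two path-coloring rules and on a cost formula with a dozen cases. Our proof uses no shapes, colorings, cost formula, or re-rooting. In exchange, it searches some sets of constant size exhaustively, so the constant hidden in our running time is very large.

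We use no result of~\cite{DLP18,DLOP20,DLOP25}. Our only tools about drawings are two fixed-embedding theorems that those papers use as well: the characterization of drawings without bends by Rahman, Nishizeki, and Naznin~\cite{RNN03}, and Tamassia's realization of angles~\cite{T87}. We do borrow several ideas. The three exchange moves of Section~\ref{se:onebend} come from~\cite{DLOP20}; the observation that organizes them here is that tight cycles are nested rectangles. The way drawings are joined at bridges also follows~\cite{DLOP20}. Cost tables on a decomposition tree go back to~\cite{DLV98}, and the contraction of cycles with few legs to~\cite{RNN99,RNN03}. Cyclically 4-edge-connected graphs already serve as a basic case in the no-bend test of Rahman, Egi, and Nishizeki~\cite{REN05}.

The proof has three ingredients: $(i)$ an exchange argument showing that one bend per edge costs nothing; $(ii)$ a problem about vertex states that contains bend minimization and splits along small edge cuts; $(iii)$ a linear-time solution of this problem on cyclically 4-edge-connected cubic graphs.

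Section~\ref{se:prelim} states the tools we cite. Section~\ref{se:structure} states the ingredients and derives Theorem~\ref{th:main}. Sections~\ref{se:onebend}--\ref{se:prime} prove the ingredients, Section~\ref{se:algorithm} combines them, and Section~\ref{se:conclusions} lists open problems.

\section{Preliminaries}\label{se:prelim}

\myparagraph{Graphs and Embeddings.}
The graphs we draw are simple. Auxiliary graphs may have parallel edges but no loops. Cycles are always simple. A 3-graph with at least three vertices is biconnected exactly when it is connected and has no bridge; two vertices joined by two or three edges also count as biconnected. A \emph{rotation} at a vertex is a clockwise order of its edges, and an \emph{angle} is the gap between two consecutive edges. A planar choice of rotations defines an embedding on the sphere, in which every directed cycle has a left and a right side. A \emph{plane graph} has, in addition, a designated \emph{external face}. An embedding of a planar graph can be found in linear time~\cite{HT74}.

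\myparagraph{Plans and Corners.}
A cycle of a plane graph is \emph{$k$-legged} if exactly $k$ edges outside it have one end on it and no edge outside it has both ends on it.

\begin{theorem}[\cite{RNN03}]\label{th:rnn}
A simple biconnected plane 3-graph has an orthogonal drawing with its given embedding and no bends if and only if the number of degree-2 vertices is at least four on the external cycle, at least two on each 2-legged cycle, and at least one on each 3-legged cycle. Such a drawing can be computed in linear time.
\end{theorem}

A \emph{plan} of a simple biconnected planar 3-graph consists of an embedding, an external face, and a number $b(e)\ge0$ of bends for each edge $e$. The \emph{corners} of a cycle $C$ are the bends on its edges and those vertices of $C$ that have no incident edge inside $C$. A plan is \emph{good} if every cycle has at least four corners. For example, every plan with two bends on each edge is good.

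\begin{lemma}\label{le:plans}
(a) The plan of an orthogonal drawing is good. A cycle with exactly four corners is drawn as a rectangle that turns at these corners.

(b) From a good plan one can compute in linear time an orthogonal drawing with the same embedding and external face, and with at most $b(e)$ bends on each edge $e$. One prescribed degree-2 vertex $v$ on the external face can be given an external angle of at least $180^\circ$.
\end{lemma}

\begin{proof}
(a) An orthogonal polygon has four more convex than reflex angles. Each convex angle is at a corner, since it leaves no room for an edge inside.

(b) Subdivide each edge $e$ with $b(e)$ vertices. All corners of the external cycle now have degree two, and so do all but $k$ corners of a $k$-legged cycle. Hence Theorem~\ref{th:rnn} applies. If $v$ is prescribed, first join it to another external degree-2 vertex by a path through the external face with four new inner vertices. Old cycles keep their corners, and new cycles contain the four new vertices. Draw this graph and erase the path. The external angle at $v$ is then the union of two angles.
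\end{proof}

\myparagraph{Orthogonal Representations.}
Regard bends as vertices. An \emph{orthogonal representation} of a connected plane graph with at least one edge gives each angle a size $a\cdot90^\circ$, with $a\in\{1,2,3,4\}$, subject to two conditions. The values $a$ add up to $4$ around each vertex. The \emph{face sum} $\sum(2-a)$ equals $4$ for each internal face and $-4$ for the external face. The angles of a drawing form such a representation, and every representation can be realized by a drawing in linear time~\cite{T87}.

\myparagraph{Decomposition Trees.}
The \emph{SPQR-tree} of a simple biconnected graph can be computed in linear time~\cite{HT73,GM01}. We omit its Q-nodes. Each node has a \emph{skeleton}, which is a cycle of length at least three (S-node), a bundle of at least three parallel edges (P-node), or a simple triconnected graph (R-node). No two S-nodes are adjacent. Each tree edge pairs a \emph{virtual} edge of one skeleton with a virtual edge of the other. Identifying paired edges and then deleting them restores the graph. The other skeleton edges are \emph{real}.

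A triangle of a plane triangulation is \emph{separating} if it does not bound a face. In linear time one can cut a triangulation along all its separating triangles, keeping a copy of each triangle on both sides, and obtain the tree of the resulting triangulations, which have no separating triangles~\cite{K97,CD23}.

\section{Structure of the Proof of Theorem~\ref{th:main}}\label{se:structure}

Let $\beta(B,v)$ be the minimum number of bends in an orthogonal drawing of a graph $B$ that has the vertex $v$ on its external face.

\myparagraph{First ingredient: One bend per edge.}
The first ingredient lets us search only among plans that bend each edge at most once.

\begin{theorem}\label{th:onebend}
Let $B\ne K_4$ be a simple biconnected planar 3-graph and let $v$ be a vertex of $B$. Some good plan of $B$ has $v$ on the external face, $\beta(B,v)$ bends in total, and at most one bend per edge.
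\end{theorem}

\myparagraph{Second ingredient: States and cuts.}
A cycle uses either zero or two edges of a cut with at most three edges. One side of such a cut can therefore be replaced by a single vertex that records how many corners a cycle is sure to collect on its way through.

Let $G$ be a biconnected planar 3-graph, possibly with parallel edges. A \emph{transit} at a vertex $x$ is an ordered pair $(a,b)$ of distinct edges at $x$, read as entering by $a$ and leaving by $b$. Given a rotation at $x$, the transit is \emph{branching} if $x$ has a third edge and this edge is on the left. Otherwise the transit is \emph{facial}, and in an embedding it runs \emph{along} the face on its left.

\begin{definition}\label{de:state}
A \emph{state} of $x$ consists of a rotation, a \emph{weight} for each transit, and a flag that is either \emph{root} or \emph{plain}. Facial transits have weights in $\{0,1,2,3,4\}$ and branching transits have weights in $\{1,2,3\}$. A transit is \emph{full} if it has the largest weight allowed for its kind. A root state must satisfy at least one of the following.
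\begin{description}
\item[\textsf{R1}] Every facial transit has weight at least $2$.
\item[\textsf{R2}] There is an angle at $x$, called an \emph{outer angle}, such that every transit with this angle on its right is full.
\end{description}
An \emph{assignment} gives each vertex a state so that the rotations are planar and exactly one vertex, \emph{the root}, has a root state. The weight of a directed cycle is the sum of the weights of its transits. The cycle is \emph{relevant} if the root lies on it or on its left. The assignment is \emph{valid} if every relevant cycle has weight at least $4$.
\end{definition}

Informally, the root locates the external face. Under \textsf{R1} this face is hidden inside the subgraph that the root stands for, and under \textsf{R2} it is the face containing the outer angle. Each vertex has $O(1)$ possible states.

\begin{property}\label{pr:basic}
The following hold in every assignment.
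\begin{itemize}
\item[(a)] No cycle has exactly one branching transit. A cycle with none has a single face on its left.
\item[(b)] A cycle with a full transit has weight at least $4$.
\item[(c)] Suppose that the root has an outer angle in the face $f$. Then every relevant cycle with $f$ on its right has a full transit at the root. The assignment is valid if and only if every cycle with $f$ on its left has weight at least $4$.
\end{itemize}
\end{property}

\begin{proof}
Part (a) holds because $G$ is connected and a lone edge on the left would be a bridge. For (b), a full transit either has weight $4$, or has weight $3$ and is accompanied by a second branching transit. For (c), the root lies on any given cycle or on the same side of it as $f$. So all cycles with $f$ on the left are relevant, and a relevant cycle with $f$ on the right passes through the root with the outer angle on its right. By (b), the latter cycles have weight at least $4$.
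\end{proof}

Let $(S,T)$ be a partition of the vertices of $G$ into nonempty sets joined by at most three edges. Both sides are connected, since $G$ has no bridge. \emph{Splitting} $G$ along this cut gives two biconnected planar 3-graphs: $G_S$, in which $T$ is contracted to a vertex $t$, and $G_T$, in which $S$ is contracted to a vertex $s$. If $s$ and $t$ have opposite rotations, the transit $(a,b)$ at $s$ and the transit $(b,a)$ at $t$ are of the same kind. States of $s$ and $t$ \emph{match} if their rotations are opposite, their flags differ, and the weights of each such pair of transits add up to $4$.

\begin{theorem}\label{th:split}
A choice of states for the vertices of $G$ is a valid assignment if and only if there are matching states of $s$ and $t$ that complete it to valid assignments of $G_S$ and $G_T$.
\end{theorem}

\myparagraph{Third ingredient: Prime graphs.}
In the \emph{state problem}, each state of each vertex has a cost in $\mathbb N\cup\{\infty\}$, and we seek a valid assignment of minimum total cost. A graph is \emph{prime} if it is simple, planar, cubic, and triconnected, and each of its 3-edge cuts has a single vertex on one side.

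\begin{theorem}\label{th:prime}
The state problem on a prime graph can be solved in linear time.
\end{theorem}

Together, the three ingredients settle the biconnected case in the following form. The prices $\pi$ will account for the rest of the graph.

\begin{theorem}\label{th:priced}
Let $B\ne K_4$ be a simple biconnected planar 3-graph whose vertices have prices $\pi(v)\in\mathbb N\cup\{\infty\}$, not all infinite. In linear time one can find a vertex $v$ that minimizes $\beta(B,v)+\pi(v)$, together with a plan for $B$ and $v$ as in Theorem~\ref{th:onebend}.
\end{theorem}

\myparagraph{Proof of Theorem~\ref{th:main}.}
Delete the bridges of $G$ and call the remaining components \emph{parts}. Each part is a single vertex or a biconnected graph. No part is $K_4$, which would have to be all of $G$. The bridges join the parts into a tree, which we root at any part $X^*$. Let $G_X$ be the subgraph induced by a part $X$ and its descendants. For $Y\neq X^*$, let the bridge from $Y$ to its parent have ends $p_Y\in Y$ and $a_Y\notin Y$. Define bottom-up, with $Y$ ranging over the children of $X$,
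\begin{align*}
\Sigma_X&=\textstyle\sum_Y c^\circ(Y), &
\pi(v)&=\min\bigl(\{\Sigma_X\}\cup\{\Sigma_X-c^\circ(Y)+c(Y): a_Y=v\}\bigr),\\
c^\circ(X)&=\beta(X,p_X)+\Sigma_X, &
c(X)&=\textstyle\min_{v\in X}\bigl(\beta(X,v)+\pi(v)\bigr).
\end{align*}
The value $c^\circ(X^*)$ is not needed. For a biconnected part, Theorem~\ref{th:priced} gives $c(X)$, and a second call in which only $p_X$ has a finite price gives $c^\circ(X)$. The total time is $O(n)$.

We claim that every drawing of $G_X$ has at least $c(X)$ bends, and at least $c^\circ(X)$ bends if $p_X$ is external. Take an external vertex $o$. If a path from $o$ meets a subgraph only in its last vertex, that vertex is external in the drawing of the subgraph. Hence, if $o\in X$, each $p_Y$ is external in $G_Y$, and by induction there are at least $\beta(X,o)+\Sigma_X$ bends. If $o\in G_Y$ for a child $Y$, then $a_Y$ is external in $X$, and $p_{Y'}$ is external in $G_{Y'}$ for every other child $Y'$. So there are at least $\beta(X,a_Y)+\Sigma_X-c^\circ(Y)+c(Y)$ bends. This proves the claim.

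It remains to draw $G$ with at most $c(X^*)$ bends. Tracing back the minima gives a part $X_0$ and a vertex $v_X$ in every part such that $c(X^*)=\sum_X\beta(X,v_X)$. For $X\ne X_0$, the vertex $v_X$ is the end of the bridge that leads toward $X_0$, so it has degree at most two in $X$. Apply Lemma~\ref{le:plans}(b) to the plans of the biconnected parts, giving $v_X$ an external angle of at least $180^\circ$ when $X\ne X_0$.

Start from the orthogonal representation of $X_0$ and attach the other parts in breadth-first order. The bridge that attaches $X$ leaves $v_X$ in the external face of $X$. Its other end has degree at most two so far, so it is isolated or has an angle of at least $180^\circ$ in some face $f$. Place $X$ in $f$ and insert the bridge without bends, dividing the angle at each end into two positive multiples of $90^\circ$. Each division raises the face sum by $2$, while the external face of $X$ contributes $-4$. The merged face therefore has the sum that $f$ had. The same count covers an isolated vertex, if we give its face the sum $-4$, since its new $360^\circ$ angle contributes $-2$. We end with an orthogonal representation of $G$ that has at most $c(X^*)$ bends and at most one per edge, and we realize it in $O(n)$ time. \qed

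\section{One Bend per Edge: Proof of Theorem~\ref{th:onebend}}\label{se:onebend}

Among the drawings with $v$ external and $\beta(B,v)$ bends, take one that minimizes the \emph{excess} $\sum_e\max\{0,b(e)-1\}$. Suppose that $b(e)\ge2$ for some edge $e$. We construct a good plan with $v$ external, no more bends, and smaller excess. By Lemma~\ref{le:plans}(b), this is a contradiction.

Call a cycle \emph{tight} if it contains $e$ and has exactly four corners. If no cycle is tight, delete a bend of $e$. If some edge without bends lies on all tight cycles, move a bend of $e$ to that edge. Assume that neither step applies.

Let $p$ and $q$ be consecutive bends of $e$. By Lemma~\ref{le:plans}(a), each tight cycle is a rectangle with side $pq$, lying on the side of $pq$ toward which $e$ turns. We may thus assume that the tight cycles have top side $pq$ and differ only in height. Let $R$ be the one of least height.

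\myparagraph{Case 1: There is another tight cycle.}
Its vertical sides continue below the bottom corners $x$ and $y$ of $R$, so these are vertices of degree three. The path of $R$ from $x$ to $y$ over the top lies on all tight cycles, and its only bends are $p$ and $q$. By our assumption it is the single edge $e$. Since $B$ is simple, the bottom side $Q$ of $R$ has at least two edges, and none of them is bent.

Let $D$ be the subgraph on and inside $R$. The inner vertices of $Q$ are not corners, so only the two downward edges at $x$ and $y$ join $D$ to the rest of $B$. Flip $D$ within a small disk around it, so that $e$ and $Q$ change sides. Then move the two bends of $e$ to the first and the last edge of $Q$. The excess drops. The vertex $v$ stays external, because the vertices of $D$ other than $x$ and $y$ were strictly inside a taller rectangle.

Cycles disjoint from $D$ are unaffected. A cycle within $D$ keeps its interior, and if it uses $e$ it also uses both newly bent edges. Any other cycle consists of an $x$--$y$ path $O$ outside $D$ and an $x$--$y$ path in $D$. Its corners outside $D$ depend neither on the flip nor on the path in $D$. Before the flip, one of the cycles $O\cup Q$ and $O\cup e$ enclosed the interior of $R$.
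\begin{itemize}
\item If $O\cup Q$ did, it had no corner in $D$. So there are already four corners outside $D$.
\item If $O\cup e$ did, its only corners in $D$ were $p$ and $q$, so there are at least two outside $D$. After the flip, $O\cup e$ has the corners $x$ and $y$, and every other route through $D$ uses both newly bent edges.
\end{itemize}
Hence the new plan is good.

\myparagraph{Case 2: $R$ is the only tight cycle.}
Then every edge of $R$ is bent, so $R$ is a triangle whose four corners are all bends. Each of its vertices has a third edge inside $R$, and therefore $R$ is the external cycle. Let its vertices be $x=v$, $y$, and $z$, with neighbors $x'$, $y'$, and $z'$ inside $R$. These neighbors are not all equal, because $B\ne K_4$, so we may assume $x'\ne y'$. The internal face $g$ at $xy$ is then bounded by $x'x$, $xy$, $yy'$, and at least one more edge $h$, and it is not incident to $z$.

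Make $g$ the external face and delete the four bends of $R$. Put a bend on each of $x'x$, $xy$, $yy'$, and $h$ that has none. The vertex $v$ stays external, the total does not grow, and the excess drops.

A cycle with no edge of $R$ does not separate the old and the new external face, so it keeps its interior and its corners. The boundary of $g$ has at least four bends. Any remaining cycle $C$ uses an edge of $R$, and hence at least one of the bent edges $x'x$, $xy$, $yy'$. The boundary of $g$ leaves $C$ at two distinct vertices, and both are corners of $C$. If $C$ uses two of the three bent edges, we are done. Otherwise $C=R$, or $C$ contains $x'xzz'$ and avoids $y$, or $C$ contains $y'yzz'$ and avoids $x$. In each case the third edge at $z$ is outside $C$, so $z$ is a fourth corner. \qed

\section{Splitting along a Cut: Proof of Theorem~\ref{th:split}}\label{se:split}

Contracting either side in an embedding of $G$ gives embeddings of $G_S$ and $G_T$ with opposite rotations at $t$ and $s$. Conversely, two such embeddings can be glued after removing small disks around $t$ and $s$. By symmetry, assume in both directions that the root $r$ of $G$ lies in $S$. Then $r$ is the root of $G_S$ and $s$ is the root of $G_T$.

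A cycle within $S$ is relevant in $G$ exactly when it is relevant in $G_S$. The same holds for a cycle within $T$ and the graph $G_T$, since the connected set $S$ lies on one side of it. Every other directed cycle $C$ enters $S$ by an edge $a$ and leaves it by an edge $b$. Such cycles correspond to pairs of a cycle $C_S$ of $G_S$ with transit $(b,a)$ at $t$ and a cycle $C_T$ of $G_T$ with transit $(a,b)$ at $s$. The cycle $C_T$ is always relevant, and $C$ is relevant exactly when $C_S$ is.

\myparagraph{Sufficiency.}
If the states of $s$ and $t$ match, the weights of these cycles satisfy $w(C)=w(C_S)+w(C_T)-4$. This is at least $4$ whenever $C$ is relevant.

\myparagraph{Necessity.}
Let $m(a,b)$ be the least weight collected within $S$ by a relevant cycle of $G_S$ with transit $(b,a)$ at $t$, or $\infty$ if there is no such cycle. Give the transit $(a,b)$ at $s$ the weight $\min\{m(a,b),4\}$ if it is facial and $\min\{m(a,b),3\}$ if it is branching. In the second case $m(a,b)\ge1$ by Property~\ref{pr:basic}(a), so the weight is allowed. Give $t$ the plain state with the complementary weights.

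We check that $s$ has a legal root state. Suppose that \textsf{R1} fails, so that $m(a,b)\le1$ for a facial transit $(a,b)$. The cycle attaining this value is facial at $t$ and has at most one branching transit in $S$. By Property~\ref{pr:basic}(a), it has a single face $f$ on its left. Being relevant, it passes through $r$, with a facial transit of weight at most $1$. Hence $r$ fails \textsf{R1} and has an outer angle. This angle lies in $f$, because that transit is not full.

We claim that the angle on the left of $(a,b)$ is an outer angle of $s$. Let $(a',b')$ have this angle on its right. A relevant cycle of $G_S$ with transit $(b',a')$ at $t$ has $f$ on its right, so it has a full transit at $r$ by Property~\ref{pr:basic}(c). Thus $m(a',b')\ge3$. If $(a',b')$ is facial, then even $m(a',b')\ge4$, since a branching transit at $r$ forces a second one within $S$. So $(a',b')$ is full, and $s$ satisfies \textsf{R2}.

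A relevant cycle of $G_S$ through $t$ has weight at least $4$ by the choice of the weights. A cycle of $G_T$ with a full transit at $s$ has weight at least $4$ by Property~\ref{pr:basic}(b). If its transit $(a,b)$ at $s$ is not full, combine it with the cycle attaining $m(a,b)$. This gives a relevant cycle of $G$ of the same weight, which is therefore at least $4$. \qed

\section{Prime Graphs: Proof of Theorem~\ref{th:prime}}\label{se:prime}

A prime graph $K$ has two embeddings on the sphere, which are mirror images. We try both, so fix one and allow only its rotations. Since $K$ is cubic and triconnected, two distinct faces are either disjoint or share exactly one edge and its two ends.

\subsection{Ten Cycles Suffice.}

Let $\tau$ be a face, an edge, or a vertex of $K$. Let $C_\tau$ be the directed cycle that has on its left exactly the face $\tau$, the two faces at the edge $\tau$, or the three faces at the vertex $\tau$. It has $0$, $2$, or $3$ branching transits, respectively. The ten \emph{local cycles} of a vertex $u$ are the cycles $C_\tau$ where $\tau$ is $u$, a neighbor of $u$, an edge at $u$, or a face at $u$.

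\begin{lemma}\label{le:few}
Every directed cycle $C$ of $K$ with at most three branching transits is some $C_\tau$.
\end{lemma}

\begin{proof}
If no vertex is strictly on the left of $C$, the edges on the left are chords, each causing two branching transits. So there is at most one, and $\tau$ is a face or an edge. Otherwise the vertices strictly on the left are joined to the rest of $K$ by at most three edges, hence by exactly three. Since $K$ is prime and $C$ has more than one vertex, there is just one such vertex $\tau$. Its edges account for all the branching transits, so $C=C_\tau$.
\end{proof}

\begin{lemma}\label{le:local}
An assignment of $K$ is valid if and only if one of the following holds.
\begin{description}
\item[\textsf{V1}] The root $u$ satisfies \textsf{R1}, and the local cycles of $u$ have weight at least $4$.
\item[\textsf{V2}] The root has an outer angle in a face $f$, some vertex $u$ has weight at least $2$ along $f$, and the local cycles of $u$ with $f$ on their left have weight at least $4$.
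\item[\textsf{V3}] The root has an outer angle in a face $f$, and four vertices have positive weight along $f$.
\end{description}
\end{lemma}

\begin{proof}
Let the assignment be valid. The local cycles of the root are relevant, so \textsf{R1} gives \textsf{V1}. If the root has an outer angle in $f$, then all cycles with $f$ on their left have weight at least $4$. One of them is $C_f$, so \textsf{V2} or \textsf{V3} holds.

Conversely, suppose that one of the conditions holds and that a relevant cycle $C$ has weight at most $3$. Then $C=C_\tau$ for some $\tau$ by Lemma~\ref{le:few}. Under \textsf{V2} or \textsf{V3}, Property~\ref{pr:basic} shows that $f$ is on the left of $C$.

Under \textsf{V3}, $\tau$ is $f$, an edge of $f$, or a vertex of $f$. Accordingly $C$ has $k=0$, $2$, or $3$ branching transits and runs along $f$ at all but $k$ vertices of $f$. Its weight is at least $k+(4-k)$, a contradiction.

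Under \textsf{V1} or \textsf{V2}, we reach a contradiction by showing that $C$ is a local cycle of $u$. The vertex $u$ is on $C$ or on its left. If it is strictly on the left, then $\tau=u$. If $C$ is branching at $u$, then $\tau$ is an edge at $u$ or a neighbor of $u$. If $C$ is facial at $u$, this transit has weight at least $2$; under \textsf{V2} it is the transit along $f$. Then $C$ has at most one branching transit, hence none, and $\tau$ is a face at $u$.
\end{proof}

\subsection{Finding the Cheapest Assignment.}

Replace the cost $\infty$ by an integer larger than the sum of all finite costs. The \emph{default} of a vertex is a cheapest plain state. We sum the costs of the defaults once, and measure the cost of every state relative to the default of its vertex.

A \emph{guess} is \textsf{V1} with a choice of $u$, or \textsf{V2} with a choice of $u$ and a face $f$ at $u$, or \textsf{V3} with a choice of $f$. There are $O(|K|)$ guesses. By Lemma~\ref{le:local}, it suffices to find the cheapest assignment that satisfies a given guess in constant time, after linear preprocessing.

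The \emph{active} faces of a guess are the at most six faces incident to a neighbor of $u$ in the first two cases, and $f$ alone in the third. A vertex is \emph{shared} if it lies on two or more active faces, and \emph{private} if it lies on exactly one. Each active face has at most ten shared vertices. They can be listed in constant time, because the common edge of two faces can. For this we orient the dual graph in advance with out-degree at most five, by repeatedly removing a vertex of degree at most five (see~\cite{CE91}).

Only active faces lie on the left of a local cycle of $u$. Hence a private vertex of a face $g$ is on such a cycle exactly when $g$ is on its left, and the cycle then uses the transit along $g$. A private vertex thus matters to the guess only through its \emph{role} on $g$: its weight along $g$, and whether it is plain or is the root with an outer angle in $g$. There are ten roles. Vertices on no active face are plain, and their weights do not matter.

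For each face $g$ and each role, precompute a \emph{shortlist} of the fifteen vertices of $g$ that can play this role at the least relative cost, or of all vertices of $g$ if there are fewer. This takes linear time in total.

Now take a cheapest assignment that satisfies the guess. On each active face, mark four private vertices of positive weight along that face, or all of them if there are fewer. Mark the root too, if it is private. Reset every vertex that is neither shared nor marked to its default. This does not raise the cost. The guess remains satisfied, because each face keeps either all its positive private weights or at least four of them.

Suppose that a marked vertex $x$ of $g$ is not on the shortlist for its role. That list contains at most ten shared vertices and at most four marked ones, so it contains an unmarked private vertex $x'$. Give the role and the mark to $x'$, in its cheapest state with that role, and reset $x$. The guess is still satisfied and the cost does not rise.

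Hence some cheapest assignment for the guess differs from the defaults only at shared vertices and at vertices on the shortlists of active faces. These are $O(1)$ vertices with $O(1)$ states each. We try all combinations, and test each one using the weights of these vertices only. Since weights are nonnegative, a combination that passes satisfies the guess. The assignment above passes, because its shared and marked vertices suffice. Finally, we write out the assignment for the best guess. \qed

\section{The Biconnected Case: Proof of Theorem~\ref{th:priced}}\label{se:algorithm}

Splitting a graph repeatedly along cuts of at most three edges produces a tree of \emph{pieces}. Each tree edge pairs the two vertices created by one split.

\begin{lemma}\label{le:decompose}
A simple biconnected planar 3-graph can be split in linear time into pieces, of linear total size, each of which is prime or has at most three vertices.
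\end{lemma}

\begin{proof}
Compute the SPQR-tree. The edges at a vertex $x$ of a skeleton stand for disjoint nonempty sets of edges of the graph at $x$. A virtual edge that leads to a P- or R-node stands for at least two of them. Since degrees are at most three, the P- and R-skeletons are cubic, their nodes are adjacent only to S-nodes, and no two virtual edges of an S-skeleton share a vertex. Each virtual edge of an S-skeleton therefore lies between two real edges, which form a cut. Split along all these cuts. The pieces can be read off the tree: they are the S-skeletons with their virtual edges contracted, and the other skeletons with their virtual edges subdivided.

While a piece with at least four vertices has a vertex of degree two, split off this vertex together with one neighbor. The cut has at most three edges. The split takes constant time, creates a piece with three vertices, and suppresses the degree-2 vertex in the old piece. Afterwards every piece with more than three vertices is an R-skeleton.

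The dual of an R-skeleton is a triangulation. Its separating triangles correspond to the 3-edge cuts with at least two vertices on each side, and cutting along a triangle is dual to splitting along the cut. The decomposition of~\cite{K97,CD23} thus splits each R-skeleton into prime pieces in linear time.
\end{proof}

\begin{lemma}\label{le:dp}
The state problem on a simple biconnected planar 3-graph can be solved in linear time.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{le:decompose}. A single piece can be solved in time linear in its size, by exhaustive search or by Theorem~\ref{th:prime}. While there are several pieces, take a leaf $G_S$ of the tree, with its vertex $t$ paired to $s$. The other pieces glue to the graph $G_T$.

For each state $\lambda$ of $s$, solve $G_S$ with cost $0$ for a state of $t$ that matches $\lambda$ and cost $\infty$ for all other states of $t$. Make the optimum the cost of $\lambda$ at $s$. Then remove the leaf. By Theorem~\ref{th:split}, $G_T$ with these costs has the same optimum as the graph before the removal. Each piece is solved $O(1)$ times. An optimal assignment of the last piece is extended by the stored solutions of the leaves, in reverse order of removal.
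\end{proof}

To prove Theorem~\ref{th:priced}, subdivide each edge of $B$ once. Allow the following states, and give all others the cost $\infty$.
\begin{itemize}
\item The vertex on an edge $e$ has a plain state for each $k\in\{0,1\}$. Both transits have weight $k$, and the cost is $k$. This state stands for $b(e)=k$.
\item A vertex $v$ of $B$ has a plain state of cost $0$ for each rotation. A transit has weight $1$ if no edge of $v$ is on its right, and weight $0$ otherwise.
\item For each such plain state and each angle at $v$, there is a root state of cost $\pi(v)$. It is obtained by making full all transits that have this angle on their right.
\end{itemize}
An assignment of these states amounts to a plan with at most one bend per edge and an external vertex $v$. Here $v$ is the root, and the external face $f$ contains the chosen angle. The cost is the number of bends plus $\pi(v)$. A cycle directed with $f$ on its left has its interior on its right, so its weight equals its number of corners. By Property~\ref{pr:basic}(c), the assignment is valid exactly when the plan is good.

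By Lemma~\ref{le:plans}(b), a good plan with $v$ external has at least $\beta(B,v)$ bends. By Theorem~\ref{th:onebend}, this bound is attained with at most one bend per edge. Lemma~\ref{le:dp} therefore returns the required vertex and plan. \qed

\section{Conclusions and Open Problems}\label{se:conclusions}

We proved Theorem~\ref{th:main} by splitting the graph along its cuts of at most three edges and checking ten cycles at a time in what remains. The argument also handles individual bend costs. Suppose that $k$ bends on an edge $e$ cost $c_e(k)\in\mathbb N$, with $c_e$ nondecreasing. Give the vertex on $e$ a state of weight $k$ and cost $c_e(k)$ for each $k\le4$; more bends never help a plan to be good. The same algorithm then finds a drawing of minimum cost with $O(n)$ arithmetic operations. We close with two questions.

\begin{enumerate}
\item Can the set of states be reduced, and the exhaustive search in prime pieces be replaced, so that the algorithm becomes practical while the proof stays short?
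\item Theorem~\ref{th:split} relies on a cycle passing through each side of a cut at most once. Is there an analogue for planar 4-graphs with few vertices of degree four?
\end{enumerate}

\end{document}
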